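\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}

\title{Polynomial Time Suffices for Wave Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fourier interpolation algorithms rebuild a sum of $k$ tones from noisy samples, with no frequency gap, in time polylogarithmic in the band limit. They require each frequency to be constant. We remove this requirement. A \emph{wave} on $[0,1]^n$ is a function $A(t)e^{\ii\phi(t)}$, where the amplitude $A$ and the real phase $\phi$ are unknown analytic functions and $|\phi|\le F$. For every fixed dimension $n$, we interpolate any sum of $k$ waves to precision $\delta$, with the following guarantees:
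\begin{itemize}
\item Samples and time are polynomial in $k$, $\log F$ and $\log(1/\delta)$. For polynomial phases they are also polynomial in the degree.
\item No separation is assumed. Instantaneous frequencies may cross or touch, and waves may cancel one another to exponential precision.
\item The noise is arbitrary. The approximation ratio is $1+\eps$ outside a set of volume $\gamma$, at a cost polynomial in $1/\eps$ and $1/\gamma$.
\end{itemize}
The exceptional set is unavoidable: without it, superpolynomially many samples are needed even for $n=1$.

The main tool is a version of Sudan's list decoder that tolerates small real errors together with a large majority of outliers. We run it once per scale to merge local frequency measurements into a short list of phases.
\end{abstract}

\section{Introduction}

Sparse Fourier transforms show that a signal with $k$ frequencies in $[-F,F]$ can be recovered in time that grows only polylogarithmically with $F$ \cite{HIKP12,PS15}. Very close frequencies cannot be told apart under noise \cite{Moi15}. Chen, Kane, Price and Song \cite{CKPS16} showed that the signal itself can still be recovered, a task known as \emph{Fourier interpolation}. Song, Sun, Weinstein and Zhang \cite{SSWZ23} solved it with $\wt O(k^4)$ samples in polynomial time. After further progress \cite{CCSW26a,Zha26}, Cai, Chen, Shao and Wang \cite{CCSW26b} reached $\wt O(k)$ samples and time at constant relative accuracy.

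Constant frequencies are therefore well understood. Many oscillatory signals do not have them. A radar return, a bird call and a curved wavefront all have frequencies that change across the observation window. Already the single chirp $e^{\ii Ft^2}$ spreads its energy over a band of width $\Theta(F)$. This suggests a basic question.
\begin{center}
\emph{Does interpolation in time polylogarithmic in $F$ need a sparse spectrum,\\ or is it enough that the signal has few oscillating components?}
\end{center}

We show that few components are enough. Let $\Omega=[0,1]^n$.

\begin{definition}[Wave]
Let $d$ be a positive integer, $F\ge2$ and $R>0$. A \emph{$(d,F,R)$-wave} is a function $Ae^{\ii\phi}$ such that $A$ and $\phi$ are holomorphic on $\{z\in\CC^n:\dist_\infty(z,\Omega)<1/d\}$, satisfy $|A|\le R$ and $|\phi|\le F$ there, and $\phi$ is real on $\Omega$.
\end{definition}

Examples are tones, chirps, and the fields $e^{\ii f\|t-p\|_2}/\|t-p\|_2$ of point sources away from $\Omega$. Polynomial amplitudes and phases of degree $d$ are also covered, since passing from $\Omega$ to the complex neighborhood increases their bounds by a factor $e^{O(d)}$. Our main theorem is as follows.

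\begin{theorem}[Main Theorem]\label{thm:main}
Fix $n\ge1$. Let $x=x^*+g$, where $x^*$ is a sum of $k$ unknown $(d,F,R)$-waves and $g\in L^2(\Omega)$ is arbitrary. There is an algorithm that, given $k,d,F,R$ and $\eps,\gamma,\delta,\rho\in(0,1/2)$, uses
\[
\poly\big(k,\ d,\ \log F,\ \log(1/\delta),\ \log(1/\rho),\ 1/\eps,\ 1/\gamma\big)
\]
time and nonadaptive samples of $x$, and outputs a function $y$. With probability at least $1-\rho$, there is a set $E\subset\Omega$ of volume at most $\gamma$ such that
\[
\|y-x^*\|_{L^2(\Omega\setminus E)}\le(1+\eps)\|g\|_{L^2(\Omega)}+\delta R .
\]
On each cube of a grid of polynomial size, $y$ is an explicit sum of polynomially many terms $c\,e^{\ii\psi}$, where $\psi$ is a real polynomial.
\end{theorem}

Clipping $y$ to modulus $kR$ and taking $\gamma=(\eps/2k)^2$ gives error at most $(1+\eps)\|g\|_{L^2(\Omega)}+(\delta+\eps)R$ on all of $\Omega$. At high precision, the whole window is out of reach for any polynomial-time algorithm. This is a real difference between waves and tones.

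\begin{theorem}[The exceptional set is necessary]\label{thm:lower}
Fix $C\ge1$ and let $N$ be large. Consider sums $x^*$ of at most $N$ terms $c\,e^{\ii\phi}$ on $[0,1]$, where $|c|\le1$ and $\phi$ is a real polynomial of degree at most $2N$ bounded by $2^{N^2}$. Suppose an algorithm, possibly adaptive, achieves $\|y-x^*\|_{L^2[0,1]}\le C\|g\|_{L^2[0,1]}+e^{-\sqrt N}$ with probability $2/3$ for all such $x^*$ and all $g$. Then it takes $N^{\Omega(\log N)}$ samples.
\end{theorem}

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|c|}\hline
{\bf References}&{\bf Components}&{\bf Dimension}&{\bf Samples}&{\bf Time}\\\hline
\cite{CKPS16}&tones&$1$&$\poly(k)$&$\poly(k)$\\\hline
\cite{SSWZ23}&tones&$1$&$k^4$&$k^{4\omega}$\\\hline
\cite{CCSW26b}&tones&$1$&$k$&$k$\\\hline
\cite{JLS23}&separated tones&fixed&$k$&$k$\\\hline
Theorem~\ref{thm:main}&analytic waves&fixed&$\poly(k,d)$&$\poly(k,d)$\\\hline
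\end{tabular}
\caption{Costs at constant accuracy, omitting polylogarithmic factors in $k$ and $F$. In this table $\omega$ is the matrix multiplication exponent.}
\end{table}

The exponent in Theorem~\ref{thm:main} is large and grows with $n$. We have not tried to optimize it. For pure tones on an interval the earlier algorithms remain better: they are faster, cover the whole window, and need no bound on individual amplitudes. Our contribution is the class of signals. To our knowledge, no published algorithm handles even sums of unseparated chirps under adversarial noise in time polylogarithmic in $F$.

\subsection{Related works}

\paragraph{Signals with varying frequencies}
Sums of waves are the standard model of time-frequency analysis. Methods for them include higher-order ambiguity functions \cite{BSG98}, chirplet path pursuit \cite{CCH08}, synchrosqueezing \cite{DLW11} and, in several variables, numerical microlocal analysis \cite{BCR04}. The recovery theorems we know in this area work from a densely sampled signal and assume that components are separated, either in frequency or in chirp rate \cite{DLW11,CJLL20,CW21}.

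\paragraph{Curve fitting with noise and outliers}
With exact data, Ar, Lipton, Rubinfeld and Sudan \cite{ALRS92} and Sudan \cite{Sud97} find all polynomials through a small fraction of given points. They fit an algebraic curve to the points and factor it. Arora and Khot \cite{AK03} showed that with small real errors there can be exponentially many far-apart solutions. Later algorithms \cite{GZ16,KKP17} treat randomly placed outliers that form a minority. We keep Sudan's interpolation step and replace the factoring step. Our output is piecewise polynomial, which avoids the obstruction of \cite{AK03}.

\paragraph{Ideas taken from sparse Fourier algorithms}
Coarse-to-fine search with pruning by Bessel's inequality goes back to \cite{GL89,KM93,AGS03}. Smooth windows, almost orthogonal clusters, energy bounds, and the division into frequency estimation and signal estimation follow \cite{CKPS16,SSWZ23,CCSW26b}. Our analysis of sampled least squares is of a standard type \cite{CDL13,CP19}. Interpolation on most of the window was considered for tones in \cite{LLM22}.

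\section{Technical Overview}

\subsection{High-level approach}
We cut $\Omega$ into polynomially many \emph{blocks}, and each block into polynomially many \emph{cells}. A cell may still contain exponentially many oscillations, and a wave is far from a tone on it. However, on most cells the difference of two frequencies is almost constant \emph{relative to its own size}. On such a cell two windowed waves are either almost orthogonal or differ by a slowly varying factor.

The algorithm alternates two steps. \emph{Phase estimation} finds the phases that correlate with the current residual. \emph{Signal estimation} fits the observation using all phases found so far.

\subsection{Our techniques for phase estimation}

\begin{theorem}[Phase estimation, informal version of Theorem~\ref{thm:phase}]
Given a bounded function $f$, one can compute a short list of phases for each block in polynomial time. For any fixed polynomial phase $\phi$ the following holds on most cells: if $f$ correlates with $e^{\ii\phi}$ times a slowly varying amplitude, then some listed phase has a gradient within polynomial distance of $\nabla\phi$.
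\end{theorem}

Suppose a candidate $\psi$ has $|\nabla\phi-\nabla\psi|\le D$ on a block. After multiplying by $e^{-\ii\psi}$, we can measure $\nabla\phi$ on a cell with error much smaller than $D$. The measurement is a short list, because other waves and the noise also produce values. Two difficulties remain. We do not know which values in different cells belong together. We also cannot recurse inside each cell, since the number of pieces would multiply at each of the $\log F$ scales.

We solve both with a single polynomial $Q(t,y)$ that vanishes at all measured values. Let $P$ be a partial derivative of $\phi$. The measurements are inexact, so $y-P(t)$ need not divide $Q$. But the statement ``$Q(t,\cdot)$ has a root near $P(t)$'' is equivalent, up to a polynomial loss in the distance, to \emph{one polynomial inequality in $t$}. Such inequalities have a VC dimension much smaller than the number of measurements that $Q$ can fit. So the statement extends from the sampled cells to most cells. A resultant shows that the same root stays near $P$ across most blocks, and interpolating that root gives the next candidates.

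Every stage thus ends with the same blocks and the same bound on the list size, and with half the error.

\subsection{Our techniques for wave interpolation}
A weak wave may be hidden by one that is exponentially stronger, so one search is not enough. On each cell we group the true waves into clusters of nearby frequencies. In each round we widen the fitted band around every known phase. A cluster that stays outside the widened bands is almost orthogonal to the current fit, so it is present in the residual in full. If phase estimation misses it, the noise must cancel it, and its energy can be charged to the noise. Hence each round either captures a new cluster or already has ratio $1+\eps$. There are at most $k$ clusters, so a random round is good.

\section{Organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:stable} shows that polynomials are nearly constant on most small cubes. Section~\ref{sec:sudan} gives the list decoder. Sections~\ref{sec:lists} and~\ref{sec:phase} develop phase estimation. Section~\ref{sec:filter} proves orthogonality and energy bounds. Section~\ref{sec:rec} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

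\appendix

\section{Preliminaries}\label{sec:pre}

The dimension $n$ is fixed, and constants in $O(\cdot)$ and $\poly(\cdot)$ depend only on $n$. For a vector, $|\cdot|$ is the maximum norm and $\|\cdot\|_2$ is the Euclidean norm. For a function, $\|\cdot\|$ is the $L^2$ norm and $\wh h(\zeta)=\int h(u)e^{-\ii\zeta\cdot u}du$. Degree means total degree.

We count exact arithmetic operations, comparisons, evaluations of $e^{\ii t}$, uniform random draws and samples at unit cost. The noise is fixed before the random choices. One large integer $N$ will bound all parameters of the problem, and we write $\bar d:=nN+1$.

\paragraph{Blocks and cells}
Divide $\Omega$ into $N_b^n$ equal cubes, called blocks. Divide each block into $N_c^n$ equal cubes, called cells. Put $s:=1/(2N_bN_c)$. On the cell with center $t_0$ we use the coordinate $u=(t-t_0)/s$, in which the cell is $U:=[-1,1]^n$. In Sections~\ref{sec:lists}--\ref{sec:rec}, derivatives, norms and inner products refer to $u$ unless marked otherwise. The \emph{frequency} of a phase $\psi$ on the cell is $\omega(\psi):=\nabla\psi(0)\in\R^n$.

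We use four classical facts.

\begin{fact}[Markov]\label{f:markov}
If a polynomial of degree at most $\Delta$ is bounded by $1$ on a cube of half-side $h$, its first partial derivatives are bounded by $\Delta^2/h$ there.
\end{fact}

\begin{fact}[Chebyshev interpolation]\label{f:cheb}
Tensor interpolation at the $(\Delta+1)^n$ Chebyshev nodes of a cube reproduces polynomials of degree at most $\Delta$. The interpolant has degree at most $n\Delta$, and on the cube it is bounded by $(\Delta+1)^n$ times the largest absolute data value.
\end{fact}

\begin{fact}[van der Corput]\label{f:vdc}
If a real univariate polynomial $\theta$ of degree at most $\Delta$ has $|\theta'|\ge v>0$ on an interval, the integral of $e^{\ii\theta}$ over that interval is $O(\Delta/v)$.
\end{fact}

\begin{fact}[$\eps$-nets, \cite{HW87,BEHW89}]\label{f:net}
Consider a family of events of VC dimension at most $h$, and let $\beta\le1/2$. With probability $1-p$, a set of $O((h\log(1/\beta)+\log(1/p))/\beta)$ independent samples meets every event in the family of probability at least $\beta$. When $\Phi$ ranges over an $h$-dimensional space of real functions, the sets $\{\Phi<0\}$ have VC dimension at most $h$.
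\end{fact}

\section{Stability of Polynomials}\label{sec:stable}

\begin{definition}
A cube with center $t_0$ and half-side $h$ is \emph{$\kappa$-stable} for a polynomial $p$ if $|p(t_0+hz)-p(t_0)|\le\kappa|p(t_0)|$ for all $z\in\CC^n$ with $|z|\le3$.
\end{definition}

If $\kappa<1$ and $p\not\equiv0$, then $p$ has no zero on a $\kappa$-stable cube. The next lemma does not depend on the size of the coefficients of $p$.

\begin{lemma}\label{lem:stable}
Let $p$ have degree at most $\Delta$, where $\Delta\ge1$, and let $\kappa\in(0,1)$. Divide any cube into $J^n$ equal subcubes. The fraction of subcubes that are not $\kappa$-stable for $p$ is $O(\Delta^{n+2}/(\kappa J))$.
\end{lemma}
\begin{proof}
Rescale the cube to $[0,1]^n$ and put $\mu:=\kappa J/(16n)$. A nonzero univariate polynomial $q$ of degree at most $\Delta$ has $|q'|\le\mu|q|$ at distance at least $\Delta/\mu$ from its roots. So this inequality fails on a set of length at most $2\Delta^2/\mu$. For $q\equiv0$ it never fails.

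Apply this along the coordinate lines to each derivative $\partial^\nu p$. By Fubini's theorem, outside a set of volume $O(\Delta^{n+2}/\mu)$ we have $|\partial_a\partial^\nu p(t)|\le\mu|\partial^\nu p(t)|$ for all $a$ and $\nu$. At such a point $t$, every derivative of order $j$ is at most $\mu^j|p(t)|$. Taylor's formula gives, for complex $|z|\le2/J$,
\[
|p(t+z)-p(t)|\le(e^{n\mu|z|}-1)|p(t)|\le\tfrac\kappa4|p(t)|.
\]
Hence every subcube that contains such a point is $\kappa$-stable. The other subcubes lie inside the excluded set.
\end{proof}

\section{Stable List Decoding}\label{sec:sudan}

The input in this section is a distribution on pairs $(t,S)$, where $t\in\Omega$ and $S$ is a set of at most $\Lambda$ reals. Nothing is assumed about how often $S$ contains a correct value, or about its other elements.

\begin{theorem}[Stable list decoding]\label{thm:sudan}
For $\Lambda\ge1$ and $\beta\in(0,1)$ there are $L,H,N_b=\poly(N,\Lambda,1/\beta)$ with the following property. Let $\eta\ge1$, and suppose that $t$ is equally likely to lie in each block. An algorithm using $\poly(N,\Lambda,1/\beta)$ time and independent pairs outputs, for each block, at most $L$ real polynomials of degree at most $nN$.

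Fix any real polynomial $P$ of degree at most $N$ with $|P|\le2^N$ on $\Omega$. Call a block \emph{missed} if none of its polynomials is within $H\eta$ of $P$ throughout the block. With probability at least $1-2^{-3N}$, the output satisfies
\[
\Pr_{(t,S)}\big[\dist(P(t),S)\le\eta\text{ and the block of $t$ is missed}\big]\le\beta .
\]
\end{theorem}
\begin{proof}
\textbf{Algorithm.} Put $L:=\lceil C_2N\Lambda/\beta^2\rceil$ and $h:=\binom{4LN+n}{n}$. Draw $J:=\lceil C_1Nh/\beta^2\rceil$ pairs $(t_l,S_l)$. Here $C_1$ is a large constant and $C_2$ is larger still. Find a nonzero real polynomial $Q(t,y)$, of degree at most $LN$ in $t$ and at most $L$ in $y$, such that
\[
Q(t_l,y)=0\qquad\text{for all $l$ and all $y\in S_l$}.
\]
This linear system has $(L+1)\binom{LN+n}{n}\ge(L+1)4^{-n}h>J\Lambda$ unknowns, so a solution exists.

Let $L'$ be the degree of $Q$ in $y$, and let $Q_*(t)\not\equiv0$ be its leading coefficient. Where $Q_*(t)\ne0$, let $y_1(t)\le\dots\le y_{L'}(t)$ be the real parts of the complex roots of $Q(t,\cdot)$. These functions are continuous there. For each block and each $j\le L'$, compute $y_j$ clipped to $[-2^N,2^N]$ at the $(N+1)^n$ Chebyshev nodes, to accuracy $\eta$, and output the interpolant. Skip a block if $Q_*$ vanishes at one of its nodes. Each value needs $O(N)$ bisection steps, because the Routh--Hurwitz method counts the roots in a half-plane with $\poly(L)$ operations.

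\textbf{A polynomial test for a nearby root.} Write
\[
Q(t,P(t)+2\eta v)=\sum_{j=0}^Lc_j(t)v^j,\qquad \Phi(t):=\sum_{j=1}^Lc_j(t)^2-c_0(t)^2 .
\]
Each $c_j$ has degree at most $2LN$, so $\Phi$ has degree at most $4LN$. We claim:
\begin{enumerate}
\item[(a)] If $Q(t,y)=0$ for some $y$ with $|y-P(t)|\le\eta$, then $\Phi(t)\ge0$.
\item[(b)] If $\Phi(t)\ge0$ and $Q_*(t)\ne0$, then $Q(t,\cdot)$ has a complex root within $4L\eta$ of $P(t)$.
\end{enumerate}
In case (a), $c_0=-\sum_{j\ge1}c_jv^j$ with $|v|\le1/2$, and Cauchy--Schwarz gives $c_0^2\le\frac13\sum_{j\ge1}c_j^2$. For (b), suppose all roots $v_l$ have $|v_l|>2L$. The polynomial in $v$ is then $c_0\prod_l(1-v/v_l)$ with $c_0\ne0$. So $|c_j|\le\binom Lj(2L)^{-j}|c_0|\le2^{-j}|c_0|$, which gives $\Phi(t)<0$.

\textbf{From samples to the distribution.} Consider the events
\[
\{(t,S):\dist(P(t),S)\le\eta\text{ and }\Phi'(t)<0\},\qquad \deg\Phi'\le4LN .
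\]
This family does not depend on the samples and has VC dimension at most $h$. By (a), the event for $\Phi'=\Phi$ contains no sample. By Fact~\ref{f:net}, with probability at least $1-2^{-3N}$,
\begin{equation}\label{eq:net}
\Pr\big[\dist(P(t),S)\le\eta\text{ and }\Phi(t)<0\big]\le\beta/2 .
\end{equation}

\textbf{Following one root across a block.} For real $r$, let $\cR_r(t)$ be the resultant in $v$ of $Q(t,P(t)+r+v)$ and $Q(t,P(t)+r-v)$, taken to be $1$ if $L'=0$. It has degree at most $4L^2N$. Where $Q_*(t)\ne0$, it vanishes exactly when two roots of $Q(t,\cdot)$, possibly equal, have average $P(t)+r$. Looking at one such $t$ shows that $\cR_r\equiv0$ for only finitely many $r$. Fix $r\in(4L\eta,5L\eta)$ such that $p:=Q_*\cR_r\cR_{-r}\not\equiv0$.

The degree of $p$ is at most $9L^2N$. By Lemma~\ref{lem:stable}, for a suitable $N_b=O((L^2N)^{n+2}/\beta)$, at most a $\beta/2$ fraction of the blocks contain a zero of $p$.

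Take a block with no zero of $p$. A root and its complex conjugate have the real part as their average. So on this block no $y_j-P$ takes the value $r$ or $-r$. If $\Phi\ge0$ somewhere in the block, then by (b) some $j$ has $|y_j-P|<r$ at that point. By continuity the same holds throughout the block. Clipping does not increase the error. By Fact~\ref{f:cheb}, the $j$-th interpolant is within $H\eta$ of $P$, where $H:=6L(N+1)^n$.

Thus a missed block either contains a zero of $p$ or has $\Phi<0$ everywhere. Together with Eq.~\eqref{eq:net}, this proves the theorem.
\end{proof}

\section{Generate Frequency Lists}\label{sec:lists}

In this section and the next, $f:\Omega\to\CC$ is measurable with $|f|\le1$, and $\alpha\in(0,1)$. When working on a cell, we set $f=0$ outside $U$.

\begin{definition}[Visible phase]\label{def:vis}
A real phase $\phi$ is \emph{visible} on a cell if there is a nonzero $C^1$ function $b$ supported in $U$ such that
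\[
\|\partial_ab\|\le\|b\|/\alpha\ \text{ for all }a,\qquad|\langle f,be^{\ii\phi}\rangle|\ge\alpha\|b\| .
\]
\end{definition}

Procedure \textsc{FrequencyList} receives a cell, numbers $M\ge1$ and $D\ge M/\alpha$, and at most $K$ real polynomials of degree at most $\bar d$, called candidates. With $C_0$ a large constant, put
\[
B:=\frac DM,\qquad\sigma:=\frac{\alpha}{6n2^{n/2}B},\qquad\Lambda:=\Big\lceil\frac{33\cdot4^n}{\alpha^2}\Big\rceil,\qquad\Gamma:=\frac{C_0\bar d\Lambda B}{\alpha}.
\]
Note that $B\ge1/\alpha$, $\sigma\le1$ and $\Gamma\ge2B$. Let $\mathcal Ah(u)$ be the average of $h$ over $u+\sigma U$. The procedure has three steps.
\begin{enumerate}
\item Form the test phases $\chi=\psi+\xi\cdot u$, where $\psi$ is a candidate, $\xi\in B\Z^n$ and $|\xi|\le2D$.
\item Estimate each score $e(\chi):=\|\mathcal A(fe^{-\ii\chi})\|^2$ to within $\alpha^2/16$. Keep the test phases whose estimate is at least $\alpha^2/8$.
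\item Select a maximal family of kept phases whose frequencies are pairwise more than $\Gamma$ apart. Return these frequencies if there are at most $\Lambda$ of them. Otherwise return the empty set.
\end{enumerate}
For Step 2, write $f_\chi=fe^{-\ii\chi}$. Then $e(\chi)=4^n\,\mathbb E[f_\chi(u+h)\overline{f_\chi(u+h')}]$, where $u$ is uniform in $2U$ and $h,h'$ are uniform in $\sigma U$, all independent. By Hoeffding's inequality, $O(\alpha^{-4}\log(2KM))$ shared triples make all estimates accurate with probability at least $1/2$. The sample locations do not depend on the candidates, and the time is $\poly(N,K,M,1/\alpha)$.

\begin{lemma}\label{lem:list}
Let $N_c\ge n\bar d^2M$, and let $\phi$ be a real polynomial of degree at most $N$ that is visible on the cell. Suppose that some candidate $\psi$ has $|\nabla(\phi-\psi)|\le D$ throughout the block. Suppose also that the cell is $\frac1{10M}$-stable for $\partial_a(\psi'-\psi'')$, for all $a$ and all candidates $\psi',\psi''$. If all estimates are accurate, some returned vector is within $2\Gamma$ of $\omega(\phi)$.
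\end{lemma}
\begin{proof}
\textbf{A nearby test phase is kept.} The block has half-side $N_c$. By Fact~\ref{f:markov}, $\nabla(\phi-\psi)$ differs from its value at $0$ by at most $n\bar d^2D/N_c\le B$ on $U$. So some test phase $\chi$ has $|\nabla(\phi-\chi)|\le2B$ on $U$.

Take $b$ from Definition~\ref{def:vis} and put $b_1:=be^{\ii(\phi-\chi)}$. Then $\|\partial_ab_1\|\le3B\|b\|$, so $\|b_1-\mathcal Ab_1\|\le3n\sigma B\|b\|$. Therefore
\[
\alpha\|b\|\le|\langle f_\chi,b_1\rangle|\le\|\mathcal Af_\chi\|\,\|b\|+2^{n/2}\cdot3n\sigma B\|b\|=\big(\sqrt{e(\chi)}+\alpha/2\big)\|b\|,
\]
where the second step uses that $\mathcal A$ is self-adjoint and $\|f_\chi\|\le2^{n/2}$. Thus $e(\chi)\ge\alpha^2/4$, and $\chi$ is kept. By maximality, a selected frequency is within $\Gamma+2B\le2\Gamma$ of $\omega(\phi)$.

\textbf{Few phases are selected.} Let $\chi\ne\chi'$ be selected. Some coordinate $v$ of $\omega(\chi)-\omega(\chi')$, say the $a$-th, has $|v|>\Gamma\ge B$. By stability, on $3U$,
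\[
|\partial_a(\chi-\chi')-v|\le\frac{|v|+4D}{10M}\le\frac{|v|}2 .
\]
For $u\in2U$, Fact~\ref{f:vdc} in direction $a$ shows that the average of $e^{\ii(\chi-\chi')}$ over $u+\sigma U$ has modulus $O(\bar d/(\sigma\Gamma))$. This is at most $1/\Lambda$ when $C_0$ is large.

Suppose that $\Lambda$ or more phases are selected, and take $\Lambda$ of them. For the uniform probability measure on $u+\sigma U$, the Gram matrix of their exponentials has norm at most $2$. Hence $\sum_\chi|\mathcal Af_\chi(u)|^2\le2$. Integrating over $2U$ gives $\sum_\chi e(\chi)\le2\cdot4^n$. But each kept phase has $e(\chi)\ge\alpha^2/16$, which contradicts the choice of $\Lambda$.
\end{proof}

\section{Phase Estimation}\label{sec:phase}

We now alternate the two previous procedures. It matters later that $K$ and $W_0$ below do not depend on the number of cells.

\begin{theorem}[Phase estimation]\label{thm:phase}
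For $\alpha,\beta\in(0,1)$ there are $N_b,K,W_0,N_0=\poly(N,1/\alpha,1/\beta)$ such that the following holds for every $N_c\ge N_0$. Procedure \textsc{PhaseEstimation} uses $\poly(N,N_c,1/\alpha,1/\beta)$ time and nonadaptive samples of $f$. It outputs at most $K$ real polynomials of degree at most $\bar d$ for each block.

Fix any real polynomial $\phi$ of degree at most $N$ with $|\nabla_t\phi|\le2^N$ on $\Omega$. With probability at least $1-2^{-2N}$, all but a $\beta$ fraction of the cells have this property: if $\phi$ is visible on the cell, then some output $\psi$ for its block has $|\omega(\phi)-\omega(\psi)|\le W_0$.
\end{theorem}
\begin{proof}
\textbf{Parameters.} Take $\Lambda$ from Section~\ref{sec:lists} and put $\beta':=\beta/((2n+1)N)$. Take $L,H,N_b$ from Theorem~\ref{thm:sudan} for $\Lambda$ and $\beta'$. Set
\[
K:=L^n,\qquad M:=4nC_0\bar d^3H\Lambda/\alpha,\qquad W_0:=M/\alpha .
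\]
By Lemma~\ref{lem:stable}, we can choose a polynomial $N_0\ge n\bar d^2M$ such that, for any $K$ candidates, at most a $\beta'$ fraction of the cells of a block violate the stability hypothesis of Lemma~\ref{lem:list}.

\textbf{Algorithm.} Start with $D=2^N$ and the single candidate $0$ on each block. While $D>W_0$, perform the following stage and then halve $D$. There are at most $N$ stages, and the output is the final set of candidates.

For each $a\le n$, run Theorem~\ref{thm:sudan} with $\eta:=2\Gamma$ on this distribution: $t$ is the center of a uniformly random cell, and $S$ consists of the $a$-th coordinates of the vectors that \textsc{FrequencyList} returns there. Then, on each block, move the origin of $u$ to the center of the block. For each choice of one output $p_a$ from each of the $n$ runs, form
\[
\psi(u):=\sum_{a=1}^nu_a\int_0^1p_a(\tau u)\,d\tau .
\]
These at most $K$ polynomials, of degree at most $\bar d$, replace the old candidates.

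\textbf{Correctness.} Call a block \emph{$D$-covered} if some candidate has $|\nabla(\phi-\psi)|\le D$ throughout it. Initially every block is $D$-covered.

Consider one stage and condition on the earlier ones. Let $P_a:=s\,\partial\phi/\partial t_a$, whose value at the center of a cell is the $a$-th coordinate of $\omega(\phi)$. Assume that the conclusion of Theorem~\ref{thm:sudan} holds for $P_a$ in the $a$-th run. Call a cell \emph{active} if $\phi$ is visible on it, its block is $D$-covered, and it satisfies the stability hypothesis. By Lemma~\ref{lem:list}, an active cell gives $\dist(P_a(t),S)\le\eta$ with probability at least $1/2$. So at most a $2n\beta'$ fraction of all cells are active and lie in a block that is missed in some run.

On a block missed in no run, choose each $p_a$ within $H\eta$ of $P_a$. The resulting $\psi$ satisfies $|\psi-\phi+\phi(0)|\le nN_cH\eta$ on the block. By Fact~\ref{f:markov} and the choice of $M$,
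\[
|\nabla(\phi-\psi)|\le n\bar d^2H\eta=2nC_0\bar d^3H\Lambda B/\alpha=D/2 .
\]
So this block is $D/2$-covered by the new candidates.

Thus the fraction of cells on which $\phi$ is visible but whose block is not covered grows by at most $(2n+1)\beta'$ per stage. It ends at most $\beta$, with $D\le W_0$. The failure probability is at most $nN2^{-3N}\le2^{-2N}$. The distribution of sample locations depends only on the stage.
\end{proof}

\section{Filter in Time Domain and Energy Bounds}\label{sec:filter}

\subsection{Filter construction}
Put $m:=N^2$ and $G:=36N^3$. A quantity is \emph{negligible}, written $\mathrm{negl}$, if it is at most $\poly(N)2^{-m}$ in absolute value.

Let $h:=1/(2N(m+1))$. Convolve the indicator of $[-1+\frac1{2N},1-\frac1{2N}]$ with $m+1$ uniform densities on $[-h,h]$, and call the result $w_1$. Define
\[
w(u):=\prod_{a=1}^nw_1(u_a),\qquad\wt w(u):=w(u/2).
\]
Then $0\le w\le1$, $w$ is supported in $U$, and $w=1$ on $(1-1/N)U$. Also $\wt w=1$ on $U$. Differentiating one convolution factor at a time gives $|w_1^{(j)}|\le h^{-j}$. Hence each $v\in\{w,w^2,\wt w\}$ is $C^m$, is supported in $2U$, and satisfies
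\begin{equation}\label{eq:window}
|\partial_a^jv|\le(8mN)^j\qquad(0\le j\le m).
\end{equation}

\subsection{Frequency concentration}
Fix a parameter $\bar q$ with $N\le\bar q\le\poly(N)$, and put $\kappa:=1/(\bar qG)$. Let $\cP$ be a set of real polynomials. A cell is \emph{regular} for $\cP$ if it is $\kappa$-stable for $\partial_a(\psi-\psi')$ for all $a$ and all $\psi,\psi'\in\cP$. A phase is \emph{admissible} if it equals $\psi+\zeta\cdot u$ with $\psi\in\cP$, $\zeta\in\R^n$ and $|\zeta|\le\bar q$. For the rest of this section the cell is regular.

\begin{lemma}\label{lem:tone}
Let $\chi,\chi'$ be admissible and put $\xi:=\omega(\chi)-\omega(\chi')$. Let $A$ be a polynomial with $|A(z)|\le4$ for complex $|z|\le3$, and let $v\in\{w,w^2,\wt w\}$. Then $b:=vAe^{\ii(\chi-\chi')}$ has the following properties.
\begin{enumerate}
\item[\rm I.] If $|\xi|>G$, then $|\int b|=O(2^{-m})$.
\item[\rm II.] If $|\xi|\le\bar qG$, then $|\wh b(\zeta)|=O\big((G/(2|\zeta-\xi|))^m\big)$ for all $\zeta\ne\xi$.
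\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta:=\chi-\chi'-\xi\cdot u$ and $D_0:=1+\kappa|\xi|$. By regularity, $|\nabla\theta(z)|\le\kappa(|\xi|+2\bar q)\le D_0$ for complex $|z|\le3$. The polynomial $\theta$ is real. So if one coordinate of a point of $2U$ moves by a complex amount of modulus at most $1/D_0$, then $|\mathrm{Im}\,\theta|\le1$ at the new point. Cauchy's estimate gives $|\partial_a^j(Ae^{\ii\theta})|\le4e\,(mD_0)^j$ on $2U$ for $j\le m$. By the Leibniz rule and Eq.~\eqref{eq:window},
\[
|\partial_a^m(vAe^{\ii\theta})|\le4e\,(mD_0+8mN)^m\le4e\,(GD_0/4)^m .
\]
Integrate by parts $m$ times in the coordinate where $\zeta-\xi$ is largest. This gives
\[
|\wh b(\zeta)|=O\Big(\Big(\frac{G(1+\kappa|\xi|)}{4|\zeta-\xi|}\Big)^m\Big).
\]
Property I is the case $\zeta=0$, since $\kappa G\le1$. Property II follows from $\kappa|\xi|\le1$.
\end{proof}

\subsection{Energy bound for clusters}
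Given a family of phases, join two of them when their frequencies are within $G$. The connected components are called \emph{clusters}.

\begin{lemma}\label{lem:cluster}
Let $\chi_1,\dots,\chi_q$ be admissible, with $q\le\bar q$. Let $A_1,\dots,A_q$ be polynomials bounded by $2$ for complex $|z|\le3$. For a cluster $\cK$ put $X_\cK:=w\sum_{j\in\cK}A_je^{\ii\chi_j}$. Then $\langle X_\cK,X_{\cK'}\rangle$ is negligible for $\cK\ne\cK'$. Moreover, for $j\in\cK$, the function $b:=X_\cK e^{-\ii\chi_j}$ satisfies
\[
\|b\|_\infty\le(qG)^{n/2}\|b\|+\mathrm{negl},\qquad\|\partial_ab\|\le qG\|b\|+\mathrm{negl}.
\]
\end{lemma}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:tone} Property I to each pair of terms, with $v=w^2$ and $A(z)=A_j(z)\overline{A_{j'}(\bar z)}$.

Frequencies in one cluster differ by at most $(q-1)G$. By Property II, the $L^1$ and $L^2$ norms of $(1+|\zeta|)\wh b(\zeta)$ on $\{|\zeta|>qG\}$ are negligible. On the box $\{|\zeta|\le qG\}$, Fourier inversion and Cauchy--Schwarz give the first bound. Plancherel's identity gives the second.
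\end{proof}

\section{Signal Reconstruction}\label{sec:rec}

We first treat polynomial amplitudes and phases. The general case follows in Section~\ref{sec:final}.

\begin{theorem}\label{thm:norm}
Let $x=x^*+g$ with $x^*=\sum_{j=1}^kA_je^{\ii\phi_j}$ and $k\le N$. Suppose that $A_j,\phi_j$ are polynomials of degree at most $N$, that $\phi_j$ is real, and that $|A_j|\le1$ and $|\nabla_t\phi_j|\le2^N$ on $\Omega$. Algorithm~\ref{alg:main} uses $\poly(N)$ time and nonadaptive samples. With probability at least $1-2^{-N}$, there is a set $E$ of volume $O(1/N)$ such that
\[
\|y-x^*\|_{L^2(\Omega\setminus E)}\le(1+O(1/N))\|g\|_{L^2(\Omega)}+2^{-N}.
\]
\end{theorem}

\subsection{Signal estimation on one cell}
Put $\lambda:=2^{-2N}$ and $X:=wx$. For a family $\Psi$ of phases, define
\[
Tc:=w\sum_{\chi\in\Psi}c_\chi e^{\ii\chi},\qquad\Sigma:=T^*T+\lambda^2I,\qquad\Pi:=T\Sigma^{-1}T^*.
\]
If $\Psi$ is empty, then $\Pi=0$. The singular value decomposition of $T$ shows that for all $h$ and $c$,
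\begin{equation}\label{eq:ridge}
\|\Pi h\|^2+\|(I-\Pi)h\|^2\le\|h\|^2,\qquad\|(I-\Pi)Tc\|\le\lambda\|c\|_2,\qquad\|\Pi h\|\le\|T^*h\|_2/\lambda .
\end{equation}
Procedure \textsc{SignalEstimation}$(\Psi)$ draws $J$ uniform points $u_l\in U$. It computes the minimizer $\wh c$ of
\[
\frac{2^n}J\sum_{l=1}^J|X(u_l)-Tc(u_l)|^2+\lambda^2\|c\|_2^2
\]
and returns $\sum_\chi\wh c_\chi e^{\ii\chi}$.

\begin{lemma}\label{lem:reg}
Suppose the cell is regular and $\Psi$ consists of at most $\bar q$ admissible phases. For a suitable $J=\poly(N)$, with probability at least $1-N^{-3}$,
\[
\|T\wh c-\Pi X\|\le\|X-\Pi X\|/N .
\]
\end{lemma}
\begin{proof}
For $\|c\|_2=1$, apply Lemma~\ref{lem:cluster} with constant amplitudes $c_\chi$ and sum over the clusters. The negligible terms are much smaller than $\lambda^2$. By homogeneity we get, for all $c$ and $u$,
\[
|Tc(u)|^2\le E_1\big(\|Tc\|^2+\lambda^2\|c\|_2^2\big),\qquad E_1:=2\bar q(\bar qG)^n .
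\]
Let $a(u)$ be the row vector $(w(u)e^{\ii\chi(u)})_\chi$, and put $v(u):=\Sigma^{-1/2}a(u)^*$. The last bound says that $\|v(u)\|_2^2\le E_1$.

Let $c^\circ:=\Sigma^{-1}T^*X$, so that $Tc^\circ=\Pi X$. Write $\mathrm{Err}(h):=\frac{2^n}J\sum_lh(u_l)-\int_Uh$. Subtracting the normal equations of $\wh c$ and $c^\circ$ gives
\[
(I+\Xi)\,\Sigma^{1/2}(\wh c-c^\circ)=z,\qquad\Xi:=\mathrm{Err}(vv^*),\qquad z:=\mathrm{Err}\big(v\,(X-\Pi X)\big).
\]
By independence, $\mathbb E\|\Xi\|_F^2\le4^nE_1^2/J$ and $\mathbb E\|z\|_2^2\le2^nE_1\|X-\Pi X\|^2/J$. Take $J$ to be a large constant times $N^5E_1^2$. With probability at least $1-N^{-3}$, both $\|\Xi\|_F\le1/2$ and $\|z\|_2\le\|X-\Pi X\|/(2N)$. Then
\[
\|T(\wh c-c^\circ)\|\le\|\Sigma^{1/2}(\wh c-c^\circ)\|_2\le2\|z\|_2\le\|X-\Pi X\|/N .\qedhere
\]
\end{proof}

\subsection{The algorithm and its parameters}
The parameters are chosen in the following order, and each is polynomial in $N$ or the inverse of such a number.
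\begin{enumerate}
\item Put $E_0:=2(NG)^{n/2}$, $\alpha:=1/(8N^4E_0)$ and $\beta:=N^{-5}$.
\item Take $N_b,K,W_0,N_0$ from Theorem~\ref{thm:phase}.
\item Put $W:=W_0+(N+1)G$ and $\bar q:=7N^3K(2N^2W)^n$. This fixes $\kappa$.
\item Using Lemma~\ref{lem:stable}, take $N_c\ge\max\{N_0,N^7\}$ so that, for any $7N^3K+N$ real polynomials of degree at most $\bar d$, all but a $1/N$ fraction of the cells of a block are regular.
\end{enumerate}

\begin{algorithm}[ht]
\caption{Wave interpolation}\label{alg:main}
\begin{algorithmic}[1]
\State $y_0\gets0$; $\cB_0\gets\emptyset$ on every block; $\Psi_0\gets\emptyset$ on every cell
\For{$i=1,\dots,N^2$}
\State $r\gets w\cdot(x-y_{i-1})$ on every cell; $\cB_i\gets\cB_{i-1}$ on every block
\For{$\Theta\in\{2^l:l\in\Z,\ |l|\le3N\}$}
\State Run \textsc{PhaseEstimation} on $f:=(r/\Theta)\mathbf 1_{|r|\le\Theta}$
\State On every block, add its outputs to $\cB_i$
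\EndFor
\For{every cell}
\State $\Psi_i\gets\{\psi+\zeta\cdot u:\ \psi\in\cB_i,\ \zeta\in\frac\pi2\Z^n,\ |\zeta|\le iW\}$
\State $y_i\gets\textsc{SignalEstimation}(\Psi_i)$ on this cell
\EndFor
\EndFor
\State On every cell independently, pick $i\in\{0,\dots,N^2-1\}$ uniformly and set $y\gets y_i$
\end{algorithmic}
\end{algorithm}

In round $i$ we apply Section~\ref{sec:filter} with $\cP=\{\phi_1,\dots,\phi_k\}\cup\cB_i$. We have $|\cB_i|\le7N^3K$, and $\Psi_i$ consists of at most $\bar q$ admissible phases. Fact~\ref{f:markov} and Taylor's formula give $|A_j(z)|\le e^{6nN^2s}\le2$ for complex $|z|\le3$ in the coordinate of any cell. So Lemmas~\ref{lem:tone} and~\ref{lem:cluster} apply to the true waves.

\subsection{Captured clusters}
Fix a cell that is regular in the last round, and hence in every round. Let $\cK$ range over the clusters of $\phi_1,\dots,\phi_k$, so that $wx^*=\sum_\cK X_\cK$.

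\begin{definition}
A cluster $\cK$ is \emph{captured in round $i$} if some $\psi\in\cB_i$ has $|\omega(\psi)-\omega(\phi_j)|\le iW-G$ for all $j\in\cK$. Round $i$ is \emph{quiet} if the same clusters are captured in rounds $i$ and $i+1$.
\end{definition}

A captured cluster stays captured. So at most $N$ rounds are not quiet.

\begin{lemma}\label{lem:capture}
Let $T$ be the operator of $\Psi_i$.
\begin{enumerate}
\item[\rm I.] If $\cK$ is captured in round $i$, then $\|X_\cK-Tc\|$ is negligible for some $c$ with $\|c\|_2=O(|\cK|)$.
\item[\rm II.] If $\cK$ is not captured in round $i+1$, then $\|T^*X_\cK\|_2$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part I, let $\psi$ witness the capture and let $j\in\cK$. Expand $\wt wA_je^{\ii(\phi_j-\psi)}$ in a Fourier series on $2U$, with frequencies in $\frac\pi2\Z^n$. By Parseval's identity its coefficient vector has norm $O(1)$. By Lemma~\ref{lem:tone} Property II, the coefficients with $|\zeta|>iW$ have a negligible absolute sum. Drop them, multiply by $we^{\ii\psi}$, and use $w\wt w=w$. Summing over $j\in\cK$ proves the claim.

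For Part II, let $\psi\in\cB_i\subseteq\cB_{i+1}$. Some frequency of $\cK$ is more than $(i+1)W-G$ from $\omega(\psi)$. So all of them are more than $(i+1)W-NG\ge iW+G$ from $\omega(\psi)$. They are therefore more than $G$ from every frequency of $\Psi_i$. Now apply Lemma~\ref{lem:tone} Property I.
\end{proof}

\subsection{Error in a quiet round}
Call a cell \emph{good} if three conditions hold: it is regular in the last round; it has the property in Theorem~\ref{thm:phase} for every call and every $\phi_j$; and the bound of Lemma~\ref{lem:reg} holds on it in every round.

\begin{lemma}\label{lem:quiet}
If a cell is good and round $i$ is quiet on it, then
\[
\|w(y_i-x^*)\|\le(1+O(1/N))\|wg\|+O(N\lambda).
\]
\end{lemma}
\begin{proof}
Let $T,\Pi$ belong to $\Psi_i$, and put $r:=w(x-y_i)$ and $\tau:=N\lambda$. In an identity between functions, $O(\cdot)$ bounds an $L^2$ norm.

\textbf{Decomposition.} Let $V$ be the sum of those $X_\cK$ that are not captured in round $i$ and have $\|X_\cK\|\ge\lambda$. The other uncaptured clusters have total norm at most $\tau$. By Lemma~\ref{lem:capture} Part I,
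\[
wx^*=Tc+V+O(\tau)\qquad\text{with }\|c\|_2=O(N).
\]
Since the round is quiet, Part II applies to each cluster of $V$. With Eq.~\eqref{eq:ridge}, this gives $\|\Pi V\|\le\tau$ and $\|(I-\Pi)Tc\|=O(\tau)$. Write $g_1:=\Pi(wg)$ and $g_2:=(I-\Pi)(wg)$. Then
\begin{equation}\label{eq:dec}
X-\Pi X=g_2+V+O(\tau),\qquad\Pi X-wx^*=g_1-V+O(\tau).
\end{equation}
By Lemma~\ref{lem:reg}, or trivially if $i=0$,
\begin{equation}\label{eq:res}
wy_i=\Pi X+O(\nu),\qquad r=g_2+V+O(\nu),\qquad\text{where }\nu:=\frac{\|g_2\|+\|V\|}N+\tau .
\end{equation}

\textbf{The residual barely correlates with $V$.} Suppose first that $\lambda\le\|r\|\le1/\lambda$. We claim that each cluster of $V$ satisfies
\begin{equation}\label{eq:corr}
|\langle r,X_\cK\rangle|\le N^{-2}\|r\|\,\|X_\cK\| .
\end{equation}
Fix $j\in\cK$ and put $b:=X_\cK e^{-\ii\phi_j}$. Since $\|b\|\ge\lambda$, Lemma~\ref{lem:cluster} gives $\|b\|_\infty\le E_0\|b\|$ and $\|\partial_ab\|\le2NG\|b\|\le\|b\|/\alpha$. Round $i+1$ uses some level $\Theta$ between $2N^2E_0\|r\|$ and $4N^2E_0\|r\|$. For that level,
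\[
\int_{|r|>\Theta}|r|\,|b|\le\frac{E_0\|b\|\,\|r\|^2}\Theta\le\frac{\|r\|\,\|b\|}{2N^2}.
\]
If Eq.~\eqref{eq:corr} fails, then $|\langle f,be^{\ii\phi_j}\rangle|\ge\|r\|\|b\|/(2N^2\Theta)\ge\alpha\|b\|$. So $\phi_j$ is visible, and some $\psi\in\cB_{i+1}$ has $|\omega(\psi)-\omega(\phi_j)|\le W_0$. All frequencies of $\cK$ are then within $W_0+NG=W-G$ of $\omega(\psi)$. Thus $\cK$ is captured in round $i+1$, although round $i$ is quiet. This proves Eq.~\eqref{eq:corr}.

The clusters of $V$ have norms at least $\lambda$ and negligible inner products, so $\sum\|X_\cK\|\le2\sqrt N\|V\|$. Summing Eq.~\eqref{eq:corr} and using Eq.~\eqref{eq:res} gives $|\langle r,V\rangle|=O(\nu)\|V\|$. The same bound holds when $\|r\|<\lambda$, by Cauchy--Schwarz.

\textbf{Charging $V$ to the noise.} Take the inner product of the formula for $r$ in Eq.~\eqref{eq:res} with $V$. If $\|r\|\le1/\lambda$, we get $\|V\|^2\le\|g_2\|\|V\|+O(\nu)\|V\|$, and so
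\begin{equation}\label{eq:V}
\|V\|\le(1+O(1/N))\|g_2\|+O(\tau).
\end{equation}
If $\|r\|>1/\lambda$, then Eq.~\eqref{eq:res} and $\|V\|=O(N)$ force $\|g_2\|\ge\|V\|$. So Eq.~\eqref{eq:V} always holds.

Finally, $|\langle g_1,V\rangle|=|\langle wg,\Pi V\rangle|\le\tau\|wg\|$. Therefore
\[
\|g_1-V\|^2\le\|g_1\|^2+\|V\|^2+2\tau\|wg\|\le\big((1+O(1/N))\|wg\|+O(\tau)\big)^2,
\]
where the second step uses Eq.~\eqref{eq:V} and $\|g_1\|^2+\|g_2\|^2\le\|wg\|^2$. Also $\nu=O(\|wg\|/N+\tau)$. Eqs.~\eqref{eq:dec} and~\eqref{eq:res} now give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
We bound the fraction of cells on which Lemma~\ref{lem:quiet} does not apply to the output.
\begin{itemize}
\item At most a $1/N$ fraction are not regular, whatever lists are produced.
\item There are at most $7N^4$ pairs consisting of a call to \textsc{PhaseEstimation} and a phase $\phi_j$. Each call has fresh randomness, and its input is fixed by the past. Except with probability $7N^42^{-2N}$, these pairs exclude at most a $7N^4\beta=7/N$ fraction.
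\item Given the past, the regressions in a round are independent. Each fails with probability at most $N^{-3}$ on a cell that is regular in that round. There are at least $N^7$ cells. By Hoeffding's inequality, except with probability $N^2e^{-2N}$, all rounds together exclude at most a $2/N$ fraction.
\item The chosen round fails to be quiet with probability at most $1/N$, independently across cells. Except with probability $e^{-2N}$, this excludes at most a $2/N$ fraction.
\end{itemize}
Let $E$ consist of the excluded cells and the part of each cell outside $(1-1/N)U$. Its volume is $O(1/N)$, and $w=1$ off $E$. Combine the bounds of Lemma~\ref{lem:quiet} over the remaining cells by Minkowski's inequality. This gives the stated error, since $O(N\lambda)\le2^{-N}$. The total failure probability is at most $2^{-N}$.

One value of $f$ costs one sample of $x$ and $\poly(N)$ time, so the total cost is $\poly(N)$. No sample location depends on an observed value.
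\end{proof}

\subsection{Main algorithm for wave interpolation}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N:=\lceil C(k+1/\eps+1/\gamma+\log(dF/(\delta\rho)))\rceil$ for a large constant $C$. Divide $\Omega$ into $d^n$ cubes of side $1/d$. Around the center of a cube, each amplitude and phase is holomorphic on the polydisc of radius $1/d$. By Cauchy's estimate, their homogeneous Taylor terms of degree $j$ are bounded on the cube by $R2^{-j}$ and $F2^{-j}$.

Truncate these series at degree $N$. This changes $x^*$ by at most $kR(1+F)2^{-N}\le\delta R/4$ pointwise, and we add the difference to the noise. The truncated amplitudes are bounded by $2R$. The truncated phases are real and bounded by $2F$. After the cube is rescaled to $[0,1]^n$, their gradients are at most $4N^2F\le2^N$ by Fact~\ref{f:markov}.

Apply Theorem~\ref{thm:norm} to $x/(2R)$ on each cube, and multiply the outputs by $2R$. The failure probability is at most $d^n2^{-N}\le\rho$, and the exceptional volume is $O(1/N)\le\gamma$. By Minkowski's inequality the error is at most
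\[
(1+\eps)\big(\|g\|_{L^2(\Omega)}+\delta R/4\big)+2R\,2^{-N}\le(1+\eps)\|g\|_{L^2(\Omega)}+\delta R .
\]
The cost is $d^n\poly(N)$.
\end{proof}

\section{Lower Bound for the Whole Window}\label{sec:lower}

A sum of $k$ tones satisfies $\|x^*\|_\infty\le\poly(k)\|x^*\|$ on an interval \cite{CKPS16}. We show that waves have no such energy bound, because they can form a much narrower spike.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $a:=N^{-1/4}$, $r:=\lfloor\log_2N\rfloor$, $\ell:=a^r$ and $q(t):=(1-t^2)^N$. Define
\[
h(t):=\prod_{j=0}^{r-1}\frac{1-e^{\ii\pi q(t/a^j)}}2 .
\]
Expanding the product gives $2^r\le N$ terms with coefficients $\pm2^{-r}$. Their phases have degree at most $2N$, and on $[-1,1]$ they are bounded by $\pi r\ell^{-2N}\le2^{N^2}$. The $j$-th factor has modulus $|\sin(\pi q(t/a^j)/2)|\le1$.

If $\ell\le|t|\le1$, then some $j$ has $a\le|t|/a^j\le1$. For this $j$ we have $0\le q(t/a^j)\le e^{-\sqrt N}$, so $|h(t)|\le2e^{-\sqrt N}$. If $|t|\le\ell/N$, then every $q(t/a^j)$ lies in $[1-1/N,1]$, so $|h(t)|\ge(1-1/N)^r\ge1/2$.

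Place $J:=\lfloor1/(2\ell)\rfloor=N^{\Omega(\log N)}$ disjoint open intervals of radius $\ell$ in $[0,1]$, with centers $t_1,\dots,t_J$. In instance $j$, the signal is $h(t-t_j)$, and the noise cancels it outside the $j$-th interval. Then $\|g\|\le2e^{-\sqrt N}$. Any two of these signals are at distance $\Omega(\sqrt{\ell/N})=e^{-O(\log^2N)}$. So for large $N$, an output is valid for at most one instance.

Fix the random choices of an algorithm that takes at most $S$ samples, and run it on the zero function. It queries at most $S$ of the intervals. On every other instance it sees only zeros and returns the same output. Its success probability on a random instance is therefore at most $(S+1)/J$, which gives $S\ge2J/3-1$.
\end{proof}

\end{document}
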